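\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Prescribing the effective front in periodic media:\\ the sharp Sobolev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider the equation $u_t+a(x)|Du|=0$, $x\in\R^d$, where the speed $a$ is periodic and bounded away from zero. After a long time, a front that starts from a bounded set takes the shape of a centrally symmetric convex set $D_a$, called the effective front. The realization problem asks which sets arise in this way. We prove that, for $d\ge3$, every centrally symmetric convex body is the effective front of a lower semicontinuous speed in the Sobolev space $W^{1,d-1}$. The speed may be taken arbitrarily close to a constant in this space. For a polytope, with no arithmetic condition on the vertices, it may also be taken bounded. Finally, we show that these conclusions fail in $W^{1,q}$ for every $q>d-1$: in that class no vertex of $D_a$ has rationally independent coordinates. Thus a theorem of Burago, Ivanov and Kleiner, proved for $C^3$ metrics, holds for speeds in $W^{1,q}$ if and only if $q>d-1$.
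\end{abstract}

\section{Introduction}

Interfaces that advance with a prescribed normal velocity appear in combustion, in crystal growth and in the spread of populations. If the velocity at the point $x$ is $a(x)$, the interface is a level set of a solution of
\begin{equation}\label{eq:front}
u_t+a(x)|Du|=0\qquad(x\in\R^d,\ t>0).
\end{equation}
When $a$ is continuous, positive and $\Z^d$-periodic, the region reached at time $t$ from a point is close to $tD_a$, where $D_a$ is a centrally symmetric convex body. This body is the effective front. In geometric terms it is the unit ball of the stable norm of the metric $a^{-2}|dx|^2$; see \cite{Burago,JTY}.

It is natural to ask which bodies can be produced by a suitable medium. This is the realization problem, formulated for \eqref{eq:front} by Jing, Tran and Yu \cite{JTY} and by Tran and Yu \cite[Question~1]{TY}. Approximate realization is not the difficulty, since Finsler metrics are limits of conformally flat ones \cite{BBF}. The question is whether a body can be obtained exactly, from one periodic medium.

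The first example is due to Hedlund \cite{Hedlund}, who placed three disjoint fast tubes in the three-dimensional torus. Babenko and Balacheff \cite{BB}, Jotz \cite{Jotz}, and Jing, Tran and Yu \cite{JTY} developed this idea. They showed that for $d\geq3$ every centrally symmetric polytope whose vertices have rational directions is the effective front of a smooth speed.

In the opposite direction, Burago, Ivanov and Kleiner \cite{BIK} found an arithmetic obstruction. For a $C^3$ metric, a point with rationally independent coordinates cannot be a vertex of the unit ball of the stable norm. Massart \cite{Massart} obtained related bounds on the irrationality of vertices for smooth Lagrangians. Tran and Yu \cite{TY} proved that in dimension two the obstruction persists for continuous speeds. They asked whether every shape becomes realizable once discontinuous speeds are allowed (their Question~3, posed for bounded speeds in the plane). They also asked what can be said for $d\ge3$, and in particular whether the $C^3$ assumption of \cite{BIK} can be relaxed (their Question~4).

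Here we study these questions for $d\ge3$ in the scale of Sobolev spaces. We show in Theorem~\ref{th:all} that in $W^{1,d-1}$ there is no obstruction at all: every centrally symmetric convex body is an effective front. We show in Theorem~\ref{th:polytope} that every centrally symmetric polytope is obtained from a bounded speed of this class. Then we show in Theorem~\ref{th:vertex} that the obstruction of \cite{BIK} holds in $W^{1,q}$ for every $q>d-1$, a range that includes discontinuous and unbounded speeds. So the exponent $d-1$ is sharp.

Two limitations should be stated. We do not determine the fronts of continuous speeds. Also, when the body is not a polytope, the speed that we construct is finite everywhere and lies in every $L^r$ with $r<\infty$, but we do not prove that it can be chosen bounded.

The construction concentrates the high speeds on infinitely many thin tubes. As in \cite{Hedlund,JTY}, the upper bound comes from functions that are constant on the cross-sections of the tubes. The difficulty is that long straight tubes in a dense set of directions must cross the earlier ones. We avoid this by collapsing each tube onto its axis as soon as it has been placed. The next axis is the preimage of a straight segment under the composition of all the collapses made so far. For the obstruction we use the observation of \cite{BIK} that a calibrated curve, read in coordinates given by subsolutions, is a straight line and hence is dense in the torus. We combine it with a trace estimate on curves and the area formula.

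The plan is as follows. Section~\ref{s:results} contains the notation and the statements. In Section~\ref{s:cell} we collect properties of the cell problem and prove the trace estimate. In Section~\ref{s:tube} we describe the collapse of one tube. In Section~\ref{s:separate} we assign disjoint regions to finitely many directions, which is needed to keep the speed bounded. Theorems~\ref{th:all} and~\ref{th:polytope} are proved in Section~\ref{s:proofs}, and Section~\ref{s:super} treats the case $q>d-1$.

\section{Notation and main results}\label{s:results}

\subsection{Basic notation}

Throughout, periodic means $\Z^d$-periodic, and periodic functions and sets are identified with functions and sets on $\T^d=\R^d/\Z^d$. A map $\Phi:\R^d\to\R^d$ is called \textbf{equivariant} if $\Phi-\id$ is periodic.

Let $\mathcal W$ be the class of compact convex sets $K=-K\subset\R^d$ with nonempty interior. For $K\in\mathcal W$ we put
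\[
h_K(p)=\max_{v\in K}p\cdot v,\qquad r(K)=\min_{|p|=1}h_K(p),
\]
and we write $\|\cdot\|_K$ for the norm whose unit ball is $K$. Thus $r(K)$ is the inradius of $K$.

\begin{definition}
A \textbf{speed} is a periodic Borel function $a:\R^d\to(0,\infty)$ with $\inf a>0$. Its \textbf{effective Hamiltonian} is
\begin{equation}\label{eq:H}
\Hb_a(p)=\inf\Big\{\esssup_{\R^d}\,a|Du| \;\Big|\; u\text{ is Lipschitz and }u(x)-p\cdot x\text{ is periodic}\Big\},
\end{equation}
and its \textbf{effective front} is
\[
D_a=\{v\in\R^d\mid p\cdot v\le\Hb_a(p)\text{ for all }p\in\R^d\}.
\]
\end{definition}

For continuous $a$, \eqref{eq:H} is the usual inf-max formula; see \cite{TY}. It does not depend on the values of $a$ on a null set. One may also describe propagation by the travel time
\[
d_a(x,y)=\inf_\sigma\int\frac{|\sigma'(t)|}{a(\sigma(t))}\,dt,
\]
where $\sigma$ runs over the Lipschitz curves from $x$ to $y$. Our examples have the prescribed front in both senses.

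\begin{definition}\label{def:realize}
A speed $a$ \textbf{realizes} $K\in\mathcal W$ if $\Hb_a=h_K$, so that $D_a=K$, and
\[
\lim_{\lambda\to\infty}\frac{d_a(0,\lambda x)}{\lambda}=\|x\|_K\qquad\text{for all }x\in\R^d .
\]
\end{definition}

\begin{definition}
A point $v$ of a closed convex set $D\subset\R^d$ is a \textbf{vertex} if $D$ has $d$ linearly independent outer normals at $v$. A vector is \textbf{totally irrational} if its coordinates are linearly independent over $\mathbb Q$.
\end{definition}

\subsection{Main results}

\begin{theorem}[Arbitrary fronts]\label{th:all}
Let $d\ge3$ and $K\in\mathcal W$. For any $\alpha\in(0,r(K))$ and $\delta>0$, there is a speed $a$ that realizes $K$ and has the following properties:
\begin{enumerate}
\item[{\rm(a)}] $a$ is lower semicontinuous and $a\ge\alpha$;
\item[{\rm(b)}] $a=\alpha$ outside an open subset of $\T^d$ of measure less than $\delta$;
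\item[{\rm(c)}] $\|a-\alpha\|_{W^{1,d-1}(\T^d)}<\delta$, and $a\in L^r(\T^d)$ for all $r<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Polytopes and bounded speeds]\label{th:polytope}
Let $d\ge3$ and let $K\in\mathcal W$ be any polytope. For all sufficiently small $\alpha>0$ and all $\delta>0$, there is a bounded speed that realizes $K$ and satisfies {\rm(a)--(c)}.
\end{theorem}

The next theorem shows that the regularity in these statements cannot be raised.

\begin{theorem}[Irrational vertices]\label{th:vertex}
Let $d\ge2$ and $q>d-1$. If $a$ is a speed in $W^{1,q}(\T^d)$, then no vertex of $D_a$ is totally irrational.
\end{theorem}

\begin{corol}[Sharp threshold]\label{cor:sharp}
For $d\ge3$ and $1\le q\le\infty$, the following statements are equivalent:
\begin{enumerate}
\item[{\rm(i)}] every $K\in\mathcal W$ is the effective front of a speed in $W^{1,q}(\T^d)$;
\item[{\rm(ii)}] every polytope in $\mathcal W$ is the effective front of a bounded speed in $W^{1,q}(\T^d)$;
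\item[{\rm(iii)}] $q\le d-1$.
\end{enumerate}
\end{corol}

\begin{remark}
The range of $\alpha$ in Theorem~\ref{th:all} is optimal. Any competitor in \eqref{eq:H} satisfies $|p|\le\int_{\T^d}|Du|$, and therefore
\begin{equation}\label{eq:lower}
|p|\le\Hb_a(p)\int_{\T^d}\frac{dx}{a}.
\end{equation}
So if $\Hb_a=h_K$ and $a\geq r(K)$, then $a=r(K)$ almost everywhere and $K$ is a ball.
\end{remark}

\begin{remark}
The exponent $d-1$ has a simple meaning. Curves have zero $q$-capacity exactly when $q\le d-1$. In that range a fast road can be added at arbitrarily small cost in the Sobolev norm. For $q>d-1$, near almost every point, no curve can be much faster than its surroundings.
\end{remark}

\section{Analysis of the cell problem}\label{s:cell}

The results of this section are used only in Section~\ref{s:super}. We fix a speed $a$ and put $f=1/a$, which is bounded. Let $f_\ep$ be the convolution of $f$ with a standard even mollifier. It is smooth, positive and periodic. We write $d_\ep$ for the distance associated with the length element $f_\ep|dx|$.

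\begin{lemma}\label{lem:compact}
Let $g_n\ge0$ be uniformly bounded periodic functions with $g_n\to f$ in $L^1(\T^d)$. Let $p_n\to p$ and $\lambda_n\to\lambda$. Suppose that $u_n$ is Lipschitz, $u_n-p_n\cdot x$ is periodic and $|Du_n|\le\lambda_ng_n$ almost everywhere. Then there is a Lipschitz function $u$ such that $u-p\cdot x$ is periodic and $|Du|\le\lambda f$ almost everywhere.
\end{lemma}

\begin{proof}
We may assume $u_n(0)=0$. A subsequence converges locally uniformly to some $u$, and the gradients converge weakly$^*$ in $L^\infty$. For each unit vector $e$, the inequality $e\cdot Du_n\le\lambda_ng_n$ passes to the limit. It remains to let $e$ run over a countable dense set.
\end{proof}

In particular the infimum in \eqref{eq:H} is attained when it is finite, and $\Hb_a$ is lower semicontinuous. Since $\Hb_a$ is also convex and positively homogeneous, it is the support function of $D_a$.

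\begin{lemma}\label{lem:loop}
Let $0<\lambda<\Hb_a(p)$. For every sufficiently small $\ep$ there is $z\in\Z^d$ with $p\cdot z>\lambda\,d_\ep(0,z)$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\ep\to0$, we have $p\cdot z\le\lambda d_\ep(0,z)$ for all $z\in\Z^d$. Put
\[
u_\ep(x)=\inf_{z\in\Z^d}\big(p\cdot z+\lambda d_\ep(z,x)\big).
\]
The triangle inequality and the assumption, applied to $-z$, give $u_\ep(x)\ge-\lambda d_\ep(0,x)$. So $u_\ep$ is finite. Moreover $u_\ep-p\cdot x$ is periodic and $|Du_\ep|\le\lambda f_\ep$. Lemma~\ref{lem:compact} yields $\Hb_a(p)\le\lambda$, a contradiction.
\end{proof}

The last lemma is a form of the classical trace inequality for measures of linear growth. We denote by $g_B$ the mean of $g$ over a ball $B$.

\begin{lemma}\label{lem:chord}
Let $d-1<q<\infty$, let $g\ge0$ be smooth, and let $\sigma$ be a Lipschitz curve from $x'$ to $y$ in the closure of $B=B(x,r)$. Then
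\[
\int_\sigma g\,ds\ \ge\ |y-x'|\,g_B-Cr\Big(r^{q-d}\int_{B(x,3r)}|Dg|^q\Big)^{1/q},
\]
where $C$ depends only on $d$ and $q$.
\end{lemma}

\begin{proof}
We may assume $y\ne x'$. Put $e=(y-x')/|y-x'|$ and $M(t)=\max_{s\le t}e\cdot(\sigma(s)-x')$. Then $0\le M'\le|\sigma'|$ almost everywhere, and $M'(t)=0$ unless $M(t)=e\cdot(\sigma(t)-x')$. Let $\mu$ be the image of the measure $M'(t)\,dt$ under $\sigma$. Its mass lies between $|y-x'|$ and $2r$. Every ball of radius $\rho$ has $\mu$-measure at most $2\rho$, because the corresponding values of $M$ lie in an interval of that length. We have
\[
\int_\sigma g\,ds\ge\int g\,d\mu\ge|y-x'|\,g_B-\int|g-g_B|\,d\mu .
\]

Put $\rho_j=2^{1-j}r$ for $j\ge0$. For $z\in\overline B$ we have $B\subset B(z,\rho_0)\subset B(x,3r)$. The Poincar\'e inequality and a telescoping sum give
\[
|g(z)-g_B|\le C\sum_{j\ge0}\rho_j\Big(\rho_j^{-d}\int_{B(z,\rho_j)}|Dg|^q\Big)^{1/q}.
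\]
Write $E=\int_{B(x,3r)}|Dg|^q$. By Fubini's theorem,
\[
\int\Big(\int_{B(z,\rho_j)}|Dg|^q\Big)d\mu(z)\le2\rho_jE .
\]
Hence H\"older's inequality gives
\[
\int|g-g_B|\,d\mu\le Cr^{1-1/q}E^{1/q}\sum_{j\ge0}\rho_j^{\,1-(d-1)/q}\le Cr^{2-d/q}E^{1/q}.
\]
The series converges because $q>d-1$.
\end{proof}

\section{Collapsing a tube}\label{s:tube}

In Sections~\ref{s:tube}--\ref{s:proofs} we assume $d\ge3$.

\begin{definition}
Let $\Phi$ be an equivariant Lipschitz map. An open periodic set $\Omega$ is \textbf{regular} for $\Phi$ if $\Phi$ is a smooth local diffeomorphism on $\Omega$. For $v\ne0$ we then define a vector field on $\Omega$ by
\[
\xi_{\Phi,v}=(D\Phi)^{-1}v .
\]
We say that $v$ \textbf{lifts} to $(\Phi,\Omega)$ if this field has integral curves of arbitrarily long duration in $\Omega$.
\end{definition}

The field $\xi_{\Phi,v}$ is smooth, periodic and nowhere zero. Its integral curves satisfy
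\begin{equation}\label{eq:straight}
\Phi(\gamma(t))=\Phi(\gamma(0))+tv .
\end{equation}

\begin{lemma}\label{lem:tube}
Let $\Omega$ be regular for $\Phi$, let $\gamma:[-2,T+2]\to\Omega$ be an integral curve of $\xi=\xi_{\Phi,v}$, and let $\delta>0$. There exist an equivariant map $\Psi$ and disjoint open periodic sets $\mathcal T,\Omega'\subset\Omega$ for which the following hold, with $\Phi'=\Phi\circ\Psi$.
\begin{enumerate}
\item[{\rm(i)}] $\Lip\Psi\le1+\delta$ and $|\Psi-\id|\le\delta$. Moreover $\Psi=\id$ on $\gamma$ and outside $\Omega$.
\item[{\rm(ii)}] $\mathcal T$ contains $\gamma([0,T])$, and $\Phi'$ is smooth on $\mathcal T$. There is a smooth periodic function $b>0$ on $\mathcal T$ such that
\[
b\,|D(p\cdot\Phi')|=|p\cdot v|\ \text{ for all }p,\qquad b\le(1+\delta)\max_\gamma|\xi|,
\]
and $b(\gamma(t))=|\gamma'(t)|$ for $t\in[0,T]$.
\item[{\rm(iii)}] $\Omega'$ is regular for $\Phi'$, and $\sup_{\Omega'}|\xi_{\Phi',v}|\le(1+\delta)\sup_\Omega|\xi|$.
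\item[{\rm(iv)}] Every vector that lifts to $(\Phi,\Omega)$ also lifts to $(\Phi',\Omega')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $\gamma$ to $\T^d$ is either an embedded arc or part of a periodic orbit that it covers completely. In the first case we choose a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,T]$ and supported in $(-1,T+1)$. In the second case we take $\eta\equiv1$ and let $t$ run over the closed orbit. Let $\Gamma$ be the image of $\gamma$ together with its integer translates.

For small $R$, the points
\[
\gamma(t)+y,\qquad y\perp\gamma'(t),\quad|y|<R,
\]
form an embedded tubular neighbourhood $\mathcal N$ in $\T^d$ whose closure lies in $\Omega$. Here $-1<t<T+1$ in the first case. Using locally a parallel normal frame, we regard $(t,y)\in\R\times\R^{d-1}$ as coordinates. In them the Euclidean metric agrees with $|\gamma'(t)|^2dt^2+|dy|^2$ up to a factor $1+O(R)$. All constants in this proof may depend on $\Phi$ and $\gamma$, but not on $R$.

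Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Put
\[
w(t)=R^2\eta(t),\qquad g(t,r)=\big(r-w(t)\chi(r/R)\big)_+ ,
\]
and define
\[
\Psi(\gamma(t)+y)=\gamma(t)+g(t,|y|)\frac{y}{|y|}\quad\text{in }\mathcal N,\qquad\Psi=\id\quad\text{elsewhere}.
\]
It is understood that $\Psi(\gamma(t))=\gamma(t)$ and that $\Psi$ is extended equivariantly. We have $g=0$ for $r\le w(t)$. For $r>w(t)$,
\begin{equation}\label{eq:g}
0<g\le r,\qquad 1\le g_r\le1+O(R),\qquad g_t=O(R^2).
\end{equation}
Thus $\Psi$ is continuous, $|\Psi-\id|\le R^2$ and $\Lip\Psi\le1+O(R)$. This gives (i).

Let $\mathcal T=\{\gamma(t)+y\mid|y|<w(t)\}$. On this set $\Psi$ is the projection onto the axis. By \eqref{eq:straight}, locally $\Phi'=tv+\text{const}$ there, where $t$ is regarded as a function of the point. The function $b=1/|Dt|$ equals $|\gamma'(t)|$ on the axis and $(1+O(R))|\gamma'(t)|$ in $\mathcal T$. This gives (ii).

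Let $\Omega'=\Psi^{-1}(\Omega\setminus\Gamma)$. It is an open subset of $\Omega$, disjoint from $\mathcal T$. By \eqref{eq:g}, $\Psi$ is a smooth diffeomorphism from $\Omega'$ onto $\Omega\setminus\Gamma$. So $\Omega'$ is regular for $\Phi'$, and $\Psi$ carries $\xi_{\Phi',v'}$ to $\xi_{\Phi,v'}$ for every $v'\ne0$.

To estimate $\xi_{\Phi',v}$ in $\mathcal N$, write the normal coordinate of the image point as $\rho\vartheta$ with $|\vartheta|=1$. The field $\xi$ is smooth and is tangent to the axis. Hence, along its integral curves,
\[
\dot t=1+O(\rho),\qquad\dot\rho=O(\rho),\qquad|\dot\vartheta|=O(1).
\]
The preimage has normal coordinate $r\vartheta$, where $g(t,r)=\rho$. Therefore
\[
\dot r=\frac{\dot\rho-g_t\dot t}{g_r}=O(R),\qquad r|\dot\vartheta|=O(R).
\]
So its speed is $(1+O(R))|\gamma'(t)|$. Outside $\mathcal N$ the field is unchanged, and (iii) follows.

Finally, let $v'$ lift to $(\Phi,\Omega)$ and fix $S>0$. The points whose trajectory under $\xi_{\Phi,v'}$ exists in $\Omega$ for time $S$ form a nonempty open set. Those whose trajectory meets $\Gamma$ lie in the image of a subset of $\Gamma\times[0,S]$ under the backward flow, which is smooth. This image is a null set because $d\ge3$. Hence some trajectory of duration $S$ avoids $\Gamma$. Its preimage under $\Psi$ is an integral curve of $\xi_{\Phi',v'}$ in $\Omega'$. This proves (iv).
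\end{proof}

\begin{remark}\label{rem:fast}
The bound in (iii) concerns only the direction $v$ of the tube. A segment in another direction may pass very close to the collapsed axis. Its lift must then go around the tube in a very short time. This is the only source of large speeds in Theorem~\ref{th:all}.
\end{remark}

\begin{lemma}\label{lem:cutoff}
In the setting of Lemma~\ref{lem:tube}, let $\delta'>0$ and $r\in[1,\infty)$. There is a Lipschitz function $\zeta:\T^d\to[0,1]$, compactly supported in $\mathcal T$ and equal to $1$ on $\gamma([0,T])$, such that
\[
|\{\zeta>0\}|+\|\zeta\|_{W^{1,d-1}}+\|\zeta b\|_{W^{1,d-1}}+\|\zeta b\|_{L^r}<\delta' .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\eta_1$ with values in $[0,1]$, equal to $1$ on $[0,T]$ and compactly supported in $\{\eta>0\}$. For a closed orbit take $\eta_1\equiv1$. For small $\rho$ put $\zeta=\eta_1(t)\ell_\rho(y)$, where
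\[
\ell_\rho(y)=\min\Big\{1,\ \frac{(\log(\rho/|y|))_+}{\log(1/\rho)}\Big\}.
\]
The supports lie in a fixed compact subset of $\mathcal T$, on which $b$ and $Db$ are bounded. Their measures tend to zero with $\rho$. Since $d\ge3$, we also have
\[
\int_{\R^{d-1}}|D\ell_\rho|^{d-1}dy=C\big(\log(1/\rho)\big)^{2-d}\to0 .
\]
So a sufficiently small $\rho$ has all the required properties.
\end{proof}

\section{Separating finitely many directions}\label{s:separate}

By Remark~\ref{rem:fast}, the speed stays bounded if tubes with different directions never come close to each other. The next proposition arranges this. Its proof uses the classical description of a translation of a torus as an exchange of boxes.

\begin{pro}\label{pro:separate}
Let $v^1,\dots,v^J$ be nonzero vectors. There exist an equivariant Lipschitz map $\Phi_0$ and pairwise disjoint regular sets $\Omega^1,\dots,\Omega^J$ such that, for each $i$, the vector $v^i$ lifts to $(\Phi_0,\Omega^i)$ and $\xi_{\Phi_0,v^i}$ is bounded on $\Omega^i$.
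\end{pro}

We first treat one direction. By a \emph{network} we mean a periodic set that is a finite union of compact Lipschitz arcs in $\T^d$.

\begin{lemma}\label{lem:one}
For each $v\ne0$ there are a network $G$ and a constant $C$ with the following property. For every small $\ep>0$ there exist a periodic set $U$ within distance $C\ep$ of $G$, an equivariant Lipschitz map $\Phi:U\to\R^d$, and an open periodic set $\Omega\subset U$. On $\Omega$, the map $\Phi$ is a smooth local diffeomorphism, and $(D\Phi)^{-1}v$ is bounded and has an integral curve defined for all times.
\end{lemma}

\begin{proof}
Put $m=d-1\ge2$ and write points as $(t,x)\in\R\times\R^m$. After permuting the coordinates, we may assume that $v$ is a nonzero multiple of $(1,\omega)$. Write $\omega=z_0+\varpi$ with $z_0\in\Z^m$ and $\varpi\in[0,1)^m$.

For $\theta\in[0,1)^m$ let
\[
c=\lfloor\theta+\varpi\rfloor\in\{0,1\}^m,\qquad\theta'=\theta+\varpi-c,
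\]
where the integer part is taken in each coordinate. The value of $c$ divides $[0,1)^m$ into boxes $B_c$. The map $\theta\mapsto\theta'$ is a bijection of $[0,1)^m$, and it translates $B_c$ onto a box $B_c'$. Note that
\begin{equation}\label{eq:order}
c_i=1\iff\theta_i\ge1-\varpi_i\iff\theta_i'<\varpi_i .
\end{equation}

We shall construct smooth paths $Y_c:[0,1]\to\R^m$, constant near $0$ and near $1$, with
\[
Y_c(0)=0,\qquad Y_c(1)=z_0+c+\ep(\varpi-c).
\]
The set $U$ will consist of the arcs $t\mapsto(t,\ep\theta+Y_c(t))$, $\theta\in B_c$, and their integer translates. On them we set
\begin{equation}\label{eq:Phi}
\Phi\big(t,\ep\theta+Y_c(t)\big)=(t,\theta+t\omega)
\end{equation}
and extend equivariantly. The arc with parameter $\theta$ ends at $(0,\ep\theta')+(1,z_0+c)$, where a translate of the arc with parameter $\theta'$ begins. The two values of $\Phi$ agree there, because $\theta+\omega=\theta'+z_0+c$. So the arcs join into curves defined for all $t\in\R$, which we call strands.

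\medskip\noindent\emph{Step 1: the paths.}
Let $L=15\sqrt m$, $R_0=10\sqrt m\,L$ and $\mathbf 1=(1,\dots,1)$. The points $Lc$ and $L(4\cdot\mathbf 1-c)$, $c\in\{0,1\}^m$, are called the initial and final sites. They are at mutual distance at least $L$ and have norm at most $4\sqrt m\,L$.

On $[0,\frac13]$ and on $[\frac23,1]$ we put, respectively,
\[
Y_c(t)=\ep L\psi(t)\,c,\qquad Y_c(t)=Y_c(1)+\ep L\psi(1-t)\,(4\cdot\mathbf 1-c).
\]
Here $\psi$ increases smoothly from $0$ to $1$ on $[0,\frac13]$ and is constant near both ends.

During $[\frac13,\frac23]$ the boxes move one at a time, in fixed disjoint time intervals. For each $c$, choose a polygonal path $P_c$ of two segments from $0$ to $z_0+c$ that meets $\Z^m$ only at its endpoints. The path $Y_c$ goes from $\ep Lc$, inside the ball of radius $\ep R_0$ about $0$, to the point where $P_c$ leaves this ball. It follows $P_c$ until $P_c$ finally enters the ball of the same radius about $z_0+c$. Inside that ball it goes to $z_0+c+\ep L(4\cdot\mathbf 1-c)$. Last, it makes the straight move by $\ep(\varpi-c)$.

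Inside the two balls we use fixed polygonal paths, scaled by $\ep$, which stay at distance at least $\ep L/3$ from all the other scaled sites. Such paths exist because, for $m\ge2$, removing finitely many disjoint closed balls from the interior of a ball leaves a connected set. We parametrize smoothly, stopping at the corners.

A box at rest lies within $2\sqrt m\,\ep$ of its scaled site, and $L/3-4\sqrt m\ge1$. It follows that, for small $\ep$,
\begin{equation}\label{eq:apart}
\text{distinct sets }\ep B_c+Y_c(t)+z\ (z\in\Z^m)\text{ are at least $\ep$ apart for }t\in[\tfrac13,\tfrac23].
\end{equation}

The parametrizations can be chosen so that $Y_c=Y_c^0+O(\ep)$ uniformly. Here $Y_c^0$ is a Lipschitz path independent of $\ep$, which rests at $0$, traverses $P_c$ and then rests at $z_0+c$. Let $G$ be the union of the graphs of the $Y_c^0$ and their integer translates. Then $U$ lies within $C\ep$ of $G$.

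\medskip\noindent\emph{Step 2: the Lipschitz bound.}
From now on $\ep$ is fixed, and constants may depend on it. Consider two strands at the same time $t\in[0,1]$. Let $\Delta x$ be the difference of their positions and $\Delta\Phi$ the difference of their values. We claim that
\begin{equation}\label{eq:lip}
|\Delta\Phi|\le C|\Delta x| .
\end{equation}
If $|\Delta x|\ge\ep$, this holds because $\Phi-\id$ is bounded. Suppose that $|\Delta x|<\ep$.

For $t\le\frac13$, both strands are near the same point of $\Z^m$, and
\[
\Delta x=\ep\big(\Delta\theta+L\psi(t)\Delta c\big),\qquad|\Delta\Phi|=|\Delta\theta| .
\]
By \eqref{eq:order}, $c_i$ is a nondecreasing function of $\theta_i$. Hence $|\Delta x|\ge\ep|\Delta\Phi|$.

For $t\ge\frac23$ we have in the same way
\[
\Delta x=\ep\big(\Delta\theta'-L\psi(1-t)\Delta c\big),\qquad|\Delta\Phi|=|\Delta\theta'| ,
\]
and $-c_i$ is a nondecreasing function of $\theta_i'$. So the same bound holds.

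For $\frac13\le t\le\frac23$, the two strands belong to the same box by \eqref{eq:apart}, and $|\Delta x|=\ep|\Delta\Phi|$. This proves \eqref{eq:lip}. In particular $\Phi$ is well defined on $U$.

To compare two points with different $t$, slide one of them along its strand to the time of the other. The strands are uniformly Lipschitz graphs, and $\Phi$ is uniformly Lipschitz along them. Together with \eqref{eq:lip}, this shows that $\Phi$ is Lipschitz on $U$.

\medskip\noindent\emph{Step 3: the open set.}
Let $\Omega$ consist of the integer translates of the following points: the points $(t,\ep\theta+Y_c(t))$ with $0<t<1$ and $\theta$ interior to $B_c$; and the points $(0,\ep\theta)$ with $\theta$ interior both to some $B_c$ and to some $B'_{\tilde c}$.

This set is open. By \eqref{eq:Phi}, $\Phi$ is a smooth local diffeomorphism on it. Near a point of the second kind, the formula $\Phi(t,\ep\theta)=(t,\theta+t\omega)$ holds on both sides of $t=0$. The field $(D\Phi)^{-1}v$ is a fixed multiple of $(1,Y_c'(t))$, so it is bounded. For almost every $\theta$, the full orbit under $\theta\mapsto\theta'$ avoids the boundaries of all the boxes. The corresponding strand lies in $\Omega$ and gives an integral curve defined for all times.
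\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:separate}]
Let $G_i$ be the network of Lemma~\ref{lem:one} for $v^i$. Each difference set $G_i-G_j$ is a countable union of Lipschitz images of squares. It is a null set because $d\ge3$. We can therefore choose $y_1,\dots,y_J$ so that the compact sets $G_i+y_i\subset\T^d$ are pairwise disjoint.

For small $\ep$, the sets $U_i+y_i$ are at positive distance from each other. On $U_i+y_i$ put $\Phi_0(x)=\Phi_i(x-y_i)+y_i$, where $\Phi_i$ is the map of the lemma. Then $\Phi_0-\id$ is a Lipschitz map on a subset of $\T^d$. We extend each of its components to a Lipschitz function on $\T^d$. The translated sets $\Omega^i=\Omega_i+y_i$ have the required properties.
\end{proof}

\section{Proof of the realization theorems}\label{s:proofs}

\subsection{Construction of the speed}

Both theorems will follow from the next proposition.

\begin{pro}\label{pro:main}
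Let $K\in\mathcal W$, and let $(v_k)_{k\ge1}$ be a sequence in $\partial K$ such that $K$ is the convex hull of its subsequential limits. Let $\Phi_0$ be an equivariant Lipschitz map with pairwise disjoint regular sets $\Omega^1,\dots,\Omega^J$. Suppose that each $v_k$ lifts to $(\Phi_0,\Omega^{i(k)})$ for some index $i(k)$.

Then, for $0<\alpha<r(K)/\Lip\Phi_0$ and $\delta>0$, there is a speed that realizes $K$ and satisfies {\rm(a)--(c)} of Theorem~\ref{th:all}.

Suppose in addition that, for each $i$, all the $v_k$ with $i(k)=i$ equal one vector $v^i$, and that $\xi_{\Phi_0,v^i}$ is bounded on $\Omega^i$. Then the speed is bounded.
\end{pro}

\begin{proof}
Put $\Lambda=r(K)/\alpha$ and choose $\delta_k>0$ with $\Lip\Phi_0\prod_k(1+\delta_k)\le\Lambda$.

\medskip\noindent\emph{Step 1: the tubes.}
Set $\Omega_0^i=\Omega^i$. Suppose that $\Phi_{k-1}$ and regular sets $\Omega^i_{k-1}\subset\Omega^i$ have been defined, and that each $v_j$ lifts to $(\Phi_{k-1},\Omega_{k-1}^{i(j)})$. Choose an integral curve
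\[
\gamma_k:[-2,k+2]\to\Omega_{k-1}^{i(k)}
\]
of $\xi_{\Phi_{k-1},v_k}$. Apply Lemma~\ref{lem:tube} to it, with $T=k$ and $\delta_k$ in place of $\delta$. We obtain $\Psi_k$, $\mathcal T_k$, $b_k$ and a set $\Omega'$. Put
\[
\Phi_k=\Phi_{k-1}\circ\Psi_k,\qquad\Omega_k^{i(k)}=\Omega',\qquad\Omega_k^i=\Omega_{k-1}^i\quad(i\ne i(k)).
\]
By (i), (iii) and (iv) of the lemma, the induction continues.

By (i), $\Lip\Phi_k\le\Lambda$ and $|\Phi_k-\Phi_{k-1}|\le\Lambda\delta_k$. So $\Phi_k$ converges uniformly to an equivariant map $\Phi$ with $\Lip\Phi\le\Lambda$.

The tube $\mathcal T_k$ is disjoint from $\bigcup_i\Omega_k^i$. This union contains all later tubes, and all later maps $\Psi_j$ are the identity outside it. Hence the tubes are pairwise disjoint, and $\Phi=\Phi_k$ on $\mathcal T_k$. By (ii) and \eqref{eq:straight},
\begin{equation}\label{eq:intube}
b_k|D(p\cdot\Phi)|=|p\cdot v_k|\ \text{ in }\mathcal T_k,\qquad\Phi(\gamma_k(k))-\Phi(\gamma_k(0))=kv_k .
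\end{equation}
Taking $p=v_k$ in the first identity, we find $b_k\ge|v_k|/\Lambda\ge\alpha$.

\medskip\noindent\emph{Step 2: the speed.}
By Lemma~\ref{lem:cutoff}, there are cutoffs $\zeta_k$, compactly supported in $\mathcal T_k$ and equal to $1$ on $\gamma_k([0,k])$, such that
\[
|\{\zeta_k>0\}|+\|\zeta_k(b_k-\alpha)\|_{W^{1,d-1}}+\|\zeta_k(b_k-\alpha)\|_{L^k}<2^{-k}\delta .
\]
Define
\begin{equation}\label{eq:a}
a=\alpha+\sum_{k\ge1}\zeta_k(b_k-\alpha).
\end{equation}
The terms are nonnegative and continuous, and they have disjoint supports. So $a$ is finite everywhere and satisfies (a)--(c). Furthermore:
\begin{itemize}
\item $a=\alpha$ outside the tubes;
\item in $\mathcal T_k$, the function $a$ is continuous and $a\le b_k$;
\item $a(\gamma_k(t))=|\gamma_k'(t)|$ for $0\le t\le k$.
\end{itemize}

Under the additional hypothesis, every collapse made in $\Omega^i$ has the direction $v^i$. Then (ii) and (iii) of Lemma~\ref{lem:tube} give
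\[
b_k\le\prod_{j\geq1}(1+\delta_j)\ \max_i\ \sup_{\Omega^i}|\xi_{\Phi_0,v^i}| ,
\]
so $a$ is bounded.

\medskip\noindent\emph{Step 3: the effective Hamiltonian.}
The function $p\cdot\Phi$ is a competitor in \eqref{eq:H}. In $\mathcal T_k$, \eqref{eq:intube} gives
\[
a|D(p\cdot\Phi)|\le|p\cdot v_k|\le h_K(p).
\]
Outside the tubes we have
\[
a\,\Lip(p\cdot\Phi)\le\alpha\Lambda|p|=r(K)|p|\le h_K(p).
\]
Hence $\Hb_a(p)\le h_K(p)$.

Conversely, let $u$ be any competitor, with $a|Du|\le H$ almost everywhere. Since $a$ is continuous in $\mathcal T_k$, we may mollify $u$ there and integrate along $\gamma_k$. This gives
\[
u(\gamma_k(k))-u(\gamma_k(0))\le H\int_0^k\frac{|\gamma_k'|}{a(\gamma_k)}\,dt=Hk .
\]
The function $u-p\cdot\Phi$ is bounded. By \eqref{eq:intube}, the left-hand side is therefore $k\,p\cdot v_k+O(1)$. Thus
\[
H\ge\limsup_{k\to\infty}p\cdot v_k=h_K(p),
\]
and we conclude that $\Hb_a=h_K$.

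\medskip\noindent\emph{Step 4: the travel time.}
The two upper estimates in Step~3 hold at every point. So, for any Lipschitz curve $\sigma$ and almost every $t$,
\[
|(p\cdot\Phi\circ\sigma)'(t)|\le h_K(p)\,\frac{|\sigma'(t)|}{a(\sigma(t))}.
\]
It follows that
\begin{equation}\label{eq:dlow}
d_a(x,y)\ge\|\Phi(y)-\Phi(x)\|_K\ge\|y-x\|_K-C .
\end{equation}

On the other hand, $d_a$ is periodic and $d_a(x,y)\le|x-y|/\alpha$. By subadditivity, the limit $N(x)=\lim_{\lambda\to\infty}d_a(0,\lambda x)/\lambda$ exists and is a seminorm. It satisfies $N(z)\le d_a(x,x+z)$ for $z\in\Z^d$, and hence $N(y-x)\le d_a(x,y)+C$ for all $x,y$.

Apply the last inequality to the endpoints of $\gamma_k|_{[0,k]}$. By \eqref{eq:intube} we get $N(v_k)\le1+C/k$. So $N\le1$ at the subsequential limits of $(v_k)$, and therefore on $K$. Together with \eqref{eq:dlow}, this shows that $N=\|\cdot\|_K$.
\end{proof}

\subsection{Proof of Theorems \ref{th:all} and \ref{th:polytope}}

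\begin{proof}[Proof of Theorem~\ref{th:all}]
Take $\Phi_0=\id$, $J=1$ and $\Omega^1=\R^d$. Every nonzero vector lifts. Choose a sequence $(v_k)$ in $\partial K$ that accumulates at every point of $\partial K$. Since $\Lip\Phi_0=1$, Proposition~\ref{pro:main} applies for all $\alpha<r(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polytope}]
Let $v^1,\dots,v^J$ be the vertices of $K$, and let $\Phi_0$ and $\Omega^i$ be given by Proposition~\ref{pro:separate}. Let $(v_k)$ run cyclically through the vertices. Both parts of Proposition~\ref{pro:main} apply for $\alpha<r(K)/\Lip\Phi_0$.
\end{proof}

\section{The case $q>d-1$}\label{s:super}

In this section $d\ge2$, and we use the notation of Section~\ref{s:cell}. Step~2 below follows \cite{BIK}. The equality of gradients in Step~3 has a counterpart for continuous coefficients in \cite[Section~2]{TY}. Here it is obtained at almost every point from Lemma~\ref{lem:chord}.

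\begin{proof}[Proof of Theorem~\ref{th:vertex}]
We may assume $q<\infty$. Since $\inf a>0$, the function $f=1/a$ belongs to $W^{1,q}(\T^d)$.

Suppose that $v$ is a totally irrational vertex of $D_a$. Recall that $\Hb_a$ is the support function of $D_a$, and that it is positive away from the origin by \eqref{eq:lower}. So there are linearly independent vectors $p_1,\dots,p_d$ with
\[
\Hb_a(p_i)=p_i\cdot v=1 .
\]
By Lemma~\ref{lem:compact}, there are Lipschitz functions $u_i$ such that $u_i-p_i\cdot x$ is periodic and $|Du_i|\le f$ almost everywhere. Define $\Phi:\R^d\to\R^d$ by
\[
p_i\cdot\Phi=u_i\qquad(i=1,\dots,d).
\]
This map is Lipschitz and equivariant. The mollified functions $u_{i,\ep}$ converge uniformly to $u_i$ and satisfy $|Du_{i,\ep}|\le f_\ep$.

\medskip\noindent\emph{Step 1: almost calibrated curves.}
Put $p=\frac1d\sum_ip_i$. Then $\Hb_a(p)\ge p\cdot v=1$. For $n\ge2$, Lemma~\ref{lem:loop} provides $\ep_n<1/n$ and a curve from $0$ to some $z_n\in\Z^d$ whose $f_{\ep_n}$-length $L_n$ satisfies
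\[
p\cdot z_n>(1-n^{-2})L_n .
\]
Parametrize this curve by $f_{\ep_n}$-length, and extend it to $\R$ by $\gamma_n(t+L_n)=\gamma_n(t)+z_n$. The function
\[
e_n(t)=\sum_{i=1}^d\Big(1-\frac{d}{dt}u_{i,\ep_n}(\gamma_n(t))\Big)
\]
is a sum of nonnegative terms. It is $L_n$-periodic, and its mean is $d(1-p\cdot z_n/L_n)<d/n^2$. By averaging over shifts of the parameter, we may assume
\[
\int_{-n}^ne_n\,dt\le\frac{2d}{n}.
\]
Since $p_i\cdot v=1$ for every $i$, it follows that
\begin{equation}\label{eq:almost}
\sup_{s,t\in[-n,n]}\big|\Phi(\gamma_n(t))-\Phi(\gamma_n(s))-(t-s)v\big|\to0 .
\end{equation}
After integer translations and passage to a subsequence, we may also assume $\gamma_n(0)\to x_0$.

\medskip\noindent\emph{Step 2: a set with full image.}
Let $A$ be the set of all subsequential limits of sequences $\gamma_n(t_n)+z_n'$, where $|t_n|\le n/2$ and $z_n'\in\Z^d$. It is closed and periodic. Since $\Phi-\id$ is periodic and bounded, $\Phi(A)$ is closed and periodic too.

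For fixed $t$, the sequence $\gamma_n(t)$ is bounded by \eqref{eq:almost}. Any of its limit points belongs to $A$ and is mapped to $\Phi(x_0)+tv$. Hence $\Phi(A)$ contains a line of direction $v$. By Kronecker's theorem this line is dense modulo $\Z^d$, so
\begin{equation}\label{eq:onto}
\Phi(A)=\R^d .
\end{equation}

\medskip\noindent\emph{Step 3: the derivative is degenerate on $A$.}
Almost every $x\in\R^d$ has the following properties: it is a Lebesgue point of $f$ and of $|Df|^q$; the map $\Phi$ is differentiable at $x$; and $|Du_i(x)|\le f(x)$ for all $i$. Fix such a point in $A$, and note that $f(x)>0$. Translating the curves and passing to a subsequence, we may assume that $\gamma_n(t_n)\to x$ with $|t_n|\le n/2$.

Fix $r>0$. By \eqref{eq:almost}, for large $n$ the curve $\gamma_n$ leaves $B(x,r)$ after $t_n$ at a first time $t_n+s_n$, and the sequence $s_n$ is bounded. Along a subsequence, $s_n\to s$ and $\gamma_n(t_n+s_n)\to y$. Then
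\begin{equation}\label{eq:exit}
|y-x|=r,\qquad\Phi(y)-\Phi(x)=sv .
\end{equation}
The number $s_n$ is the $f_{\ep_n}$-length of this piece of the curve. Apply Lemma~\ref{lem:chord} with $g=f_{\ep_n}$ and let $n\to\infty$. We obtain
\[
s\ge r\,f_{B(x,r)}-Cr\Big(r^{q-d}\int_{B(x,3r)}|Df|^q\Big)^{1/q}.
\]
By the choice of $x$, the right-hand side is $r(f(x)+o(1))$ as $r\to0$.

Thus the vectors $(y-x)/s$ have a limit point $w$ as $r\to0$, and $f(x)|w|\le1$. By \eqref{eq:exit} and the differentiability of $\Phi$, we have $D\Phi(x)w=v$. This means that
\[
Du_i(x)\cdot w=1\qquad(i=1,\dots,d).
\]
Since $|Du_i(x)|\le f(x)$, equality holds in the Cauchy--Schwarz inequality. Hence $Du_i(x)=f(x)^2w$ for every $i$. So $D\Phi(x)$ has rank one, and $\det D\Phi=0$ almost everywhere on $A$.

The area formula for Lipschitz maps \cite[Chapter~3]{EG} gives $|\Phi(A)|\le\int_A|\det D\Phi|\,dx=0$. This contradicts \eqref{eq:onto}.
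\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
If $q\le d-1$, then $W^{1,d-1}(\T^d)\subset W^{1,q}(\T^d)$, and (i) and (ii) follow from Theorems~\ref{th:all} and~\ref{th:polytope}. If $q>d-1$, take a cube centred at the origin and rotate it so that one vertex is totally irrational. By Theorem~\ref{th:vertex} it is not the effective front of any speed in $W^{1,q}(\T^d)$. So both (i) and (ii) fail.
\end{proof}

\end{document}
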